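\documentclass[aps, prl, a4paper, 10pt, twocolumn]{revtex4-1}
\usepackage{amsmath, amssymb, amsthm, bm, bbm}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal violation of multipartite Bell inequalities with noisy qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast Bell violations can grow with the number $n$ of qubits when each qubit is depolarized with visibility $p$. First we show that almost every graph state violates a weighted stabilizer inequality by a factor $[(1+3p^2)/2]^{n/2}2^{-O(\sqrt n)}$ for $p>1/\sqrt3$. With more settings the violation remains exponential for every $p>1/2$, which is the best possible threshold. Second we prove upper bounds for all states and all Bell inequalities. They show that the graph state exponent is optimal for Pauli measurements. For arbitrary measurements and $1/2\le p\le\sqrt3/2$, the largest violation is $[(1+4p^2)/2]^{n/2}$ up to a factor $O(n\log n)$. For weaker noise this formula is exceeded. Without noise the base of the growth lies between $1.593$ and $1.633$, above the value $\pi/2$ known from GHZ states.
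\end{abstract}

\maketitle

\textit{Introduction ---}
How far can $n$ imperfect qubits depart from a local hidden variable (LHV) description? A standard measure is the relative violation, the quantum value of a Bell expression divided by its LHV bound. For GHZ states and the Mermin-Klyshko (MK) inequalities it equals $2^{(n-1)/2}$ \cite{Mermin}, the maximum for correlation inequalities with two settings \cite{We01}. Graph states also violate an inequality built from their stabilizer group \cite{Gu05}.

Lanyon \textit{et al.} \cite{La14} tested both kinds of inequality with trapped ions. They identified the stabilizer Bell value with the fidelity and measured relative violations near $1.2$ for up to seven ions. For GHZ states of up to 14 ions they found an exponentially growing MK violation. They also showed that depolarizing noise of visibility $p$ turns the growth into $(\sqrt2p)^n$, so that it survives about $29\%$ noise per qubit.

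Each of these figures has been bettered elsewhere. For cyclic cluster states, a fidelity of about $0.89^n$ violates the stabilizer inequality \cite{Zh25}. Many equatorial settings raise the GHZ growth to $(\pi p/2)^n$ \cite{Zu93}, and inequalities of this type have been tested on 80 qubits \cite{Cai26}. The general upper bound of Ref.~\cite{Lo17} is $3^{n-1}$. At $p\le1/2$ all qubit measurements are jointly measurable \cite{Re24}, which rules out any violation. Pl\'avala, G\"uhne and Quintino \cite{Pl25} proved that for each $p>1/2$ some state of some number of qubits is nonlocal. Their proof is indirect, and they asked which states have this property and how many qubits are needed.

Here we find the optimal growth rate for Pauli measurements at every noise level, and for arbitrary measurements whenever the noise per qubit is at least $13.4\%$.

In the first part we consider graph states. For almost all of them a fidelity of $2^{-n/2+O(\sqrt n)}$ violates the inequality used in \cite{La14}, and suitable variants tolerate any noise below $50\%$. In the second part we optimize over all states and inequalities. The main step is a sharp bound on the negativity of a signed LHV model. For arbitrary measurements and noise below $13.4\%$ we improve the known bounds on both sides, but a gap of at most $3.3\%$ in the base remains. Table~\ref{tab} collects the results, all of which are analytical.

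\begin{table*}[t]
\caption{\label{tab}\textbf{Growth of the relative violation under local depolarizing noise.} The violation is the $n$th power of the base, up to subexponential factors. It grows for $p$ above the threshold. ``Optimal'' refers to all states and all Bell inequalities with the stated measurements.}
\begin{tabular}{|l|l|l|c|c|}
\hline
State & Measurements & Base & Threshold & Source\\
\hline\hline
GHZ & $X,Y$ & $\sqrt2\,p$ & $0.707$ & \cite{Mermin,La14}\\
GHZ & equatorial & $\pi p/2$ & $0.637$ & \cite{Zu93,Cai26}\\
almost every graph state & $X,Y,Z$ & $\sqrt{(1+3p^2)/2}$, optimal & $0.577$ & Theorems \ref{graph}, \ref{all}\\
almost every graph state & $O(n)$ directions & at least $p+1/2$ & $0.5$ & Theorem \ref{graph}\\
best state, $p\le\sqrt3/2$ & arbitrary & $\sqrt{(1+4p^2)/2}$, optimal & $0.5$ & Theorem \ref{all}\\
best state, $p=1$ & arbitrary & between $1.593$ and $1.633$ & & Theorem \ref{all}\\
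\hline
\end{tabular}
\end{table*}

\textit{Background ---}
Each of $n$ parties holds one qubit and chooses among finitely many measurements with finitely many outcomes. A Bell expression $\cB$ is a real linear combination of the joint outcome probabilities. Its local bound is $\cD=\max_{\rm LHV}|\langle\cB\rangle|$, which is attained by a deterministic assignment of outcomes. For $\cD>0$ the relative violation is $\cR=|\langle\cB\rangle|/\cD$.

As in \cite{La14}, the measured state is $\cE_p^{\otimes n}(\rho)$, where
\begin{equation}
\cE_p(M)=pM+(1-p)\Tr[M]\,\one/2 .
\end{equation}
This map is self-dual, so it may be applied to the measurements instead. We write $\cR_n(p)$ for the supremum of $\cR$ over all $\rho$, all local generalized measurements (POVMs) and all $\cB$. We write $\cR^{\rm P}_n(p)$ for the supremum when every party measures the Pauli operators $\bm\sigma=(X,Y,Z)$.

For a graph $G$ on $n$ vertices, the graph state $\ket G$ is fixed by the operators $X_j\prod_{l\sim j}Z_l$, where $l$ runs over the neighbors of $j$. They generate the stabilizer group $S(G)$, which consists of $2^n$ signed Pauli strings. Let $|s|$ count the non-identity factors of $s$. We use the Bell operators
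\begin{equation}
\cB_p(G)=2^{-n}\sum_{s\in S(G)}p^{|s|}\,s .
\end{equation}
The operator $\cB_1(G)=\ket G\bra G$ is the one of \cite{Gu05,La14}. Its local bound $\cD(G)$ is the fidelity that an experiment must exceed.

To go beyond three settings we use \emph{frames}. By a frame we mean a finite list of nonzero vectors $f_x\in\mathbb R^3$ such that
\begin{equation}
\Big|\sum_x\lambda_xf_x\Big|\le1\quad\text{for all signs }\lambda_x=\pm1 .\label{frame}
\end{equation}
The \emph{Pauli frame} consists of the three coordinate vectors divided by $\sqrt3$.

The \emph{grid frame} is defined as follows. Divide each face of the cube $[-1,1]^3$ into $m^2$ equal squares and project them radially to cells $C_x$ on the unit sphere. Set $f_x=2\int_{C_x}u\,du$, where $du$ is the uniform probability measure. Condition (\ref{frame}) holds because $2\int|e\cdot u|\,du=1$ for every unit vector $e$. Each $u\in C_x$ is within $\sqrt2/m$ of the projected center $u_x$ of its square, so $u\cdot u_x\ge1-m^{-2}$. Hence
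\begin{equation}
2(1-m^{-2})\le\sum_x|f_x|\le2 .\label{grid}
\end{equation}

\textit{Results: graph states ---}
Our first result concerns typical graphs.

\begin{theorem}\label{graph}
Let $G$ be a uniformly random graph on $n\ge2$ labeled vertices, and let the measured state be $\cE_p^{\otimes n}(\ket G\bra G)$. Each of the following holds with probability at least $1-2^{-n}$.

(a) For a given $p\in[1/\sqrt3,1]$, the operator $\cB_p(G)$ yields
\begin{equation}
\cR\ge2^{-2-\sqrt{8n}}\Big(\frac{1+3p^2}{2}\Big)^{n/2}.
\end{equation}
For $p=1$ this means $\cD(G)\le2^{-n/2+2+\sqrt{8n}}$.

(b) A single Bell expression with $O(n)$ two-outcome settings per party yields, for all $p\in[1/2,1]$,
\begin{equation}
\cR\ge2^{-O(\sqrt{n\log n})}\,(p+\tfrac12)^n .
\end{equation}
\end{theorem}

The quantum values follow from a counting argument valid for every graph. For a set $U$ of vertices, the elements of $S(G)$ supported in $U$ are defined by $2(n-|U|)$ binary linear conditions. There are thus at least $2^n4^{|U|-n}$ of them. Averaging over a random $U$ that contains each vertex independently with probability $\mu\in[0,1]$ gives
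\begin{equation}
\sum_{s\in S(G)}\mu^{|s|}\ge\Big(\frac{1+3\mu}{2}\Big)^n .\label{weights}
\end{equation}

The local bounds are governed by the function
\begin{equation}
F_G(z_1,\dots,z_n)=\bra G\bigotimes_j(\one+z_j\cdot\bm\sigma)\ket G
\end{equation}
of $n$ vectors in $\mathbb R^3$. It is the number obtained from $\sum_ss$ when the Pauli operators of qubit $j$ are replaced by the components of $z_j$. In Appendix A we prove that each of the bounds
\begin{align}
\max_{z_j\in\{\pm p\}^3}|F_G|&\le2^{2+\sqrt{8n}}\Big(\frac{1+3p^2}{2}\Big)^{n/2},\label{Fcube}\\
\max_{|z_j|\le1}|F_G|&\le2^{O(\sqrt{n\log n})}\label{Fball}
\end{align}
holds with probability at least $1-2^{-n}$, the first for any given $p\in[1/\sqrt3,1]$.

The left side of (\ref{Fcube}) is the local bound of $2^n\cB_p(G)$. The quantum value is $\sum_sp^{2|s|}$, so (\ref{weights}) with $\mu=p^2$ proves (a).

For (b), take the grid frame with $m=\lceil\sqrt{2n}\,\rceil$. For setting $x$, party $j$ measures the spin along $f_x$ and obtains $\lambda^{(j)}_x=\pm1$. The Bell expression is $F_G$ evaluated at $z_j=\sum_x\lambda_x^{(j)}f_x$, which is a linear combination of correlators. By (\ref{frame}) its local bound obeys (\ref{Fball}).

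The matrix $\sum_xf_xf_x^T/|f_x|$ commutes with the symmetries of the cube, so it is a multiple of the identity. The quantum value is therefore $\sum_s\mu^{|s|}$ with $\mu=p\sum_x|f_x|/3$. By (\ref{grid}) and (\ref{weights}) this is at least $(1-m^{-2})^n(p+\frac12)^n\ge\frac12(p+\frac12)^n$, which proves (b).

Part (b) identifies the maximally robust states asked for in \cite{Pl25}: almost any sufficiently large graph state will do. Its base exceeds the GHZ value $\pi p/2$ for $p<1/(\pi-2)\approx0.876$.

\textit{Results: largest violation at a given system size ---}
We now allow arbitrary states. Put $L_n=44\,n\ln(5n)$ and
\begin{align}
r(b)&=\sqrt{(1+b^2)/2},\\
N(t)&=2\int_0^1\!\sqrt{(1-t)(1-z^2)+tz^2}\,dz,\\
\gamma(p)&=\sup_{0<t\le1/2}\sqrt{t+p^2N(t)^2}.
\end{align}

\begin{theorem}\label{all}
The following bounds hold for every $n$.

(a) For $1/\sqrt3\le p\le1$,
\begin{equation}
r(\sqrt3p)^n/L_n\le\cR^{\rm P}_n(p)\le r(\sqrt3p)^n .
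\end{equation}

(b) For $1/2\le p\le\sqrt3/2$,
\begin{equation}
r(2p)^n/L_n\le\cR_n(p)\le r(2p)^n .
\end{equation}

(c) For $\sqrt3/2<p\le1$,
\begin{equation}
\gamma(p)^n/L_n\le\cR_n(p)\le\big(\sqrt{8/3}\,p\big)^n .
\end{equation}
In this range $\gamma(p)>r(2p)$, and $\gamma(1)>1.593$.
\end{theorem}

For the upper bounds we use an LHV model with signed weights, as in \cite{Lo17}. By convexity we may take $\rho=\ket\psi\bra\psi$. For a unit vector $v$ let $A(v)=\one+b\,v\cdot\bm\sigma$. We need response probabilities $P(o|x,v)$ such that the measurement operators satisfy
\begin{equation}
\cE_p(M_{o|x})=\E_v\big[P(o|x,v)A(v)\big].\label{model}
\end{equation}

For Pauli measurements, take $b=\sqrt3p$ and $v$ uniform on the eight points $(\pm1,\pm1,\pm1)/\sqrt3$. Answering with the sign of the relevant component of $v$ gives (\ref{model}).

For arbitrary measurements, take $b=2p$ and $v$ uniform on the sphere. We use the theorem of Renner and of Zhang and Chitambar \cite{Re24}: for every qubit POVM $\{M_o\}$ there are probabilities $P(o|v)$ with $\cE_{1/2}(M_o)=\E_v[P(o|v)(\one+v\cdot\bm\sigma)]$. Applying the linear map $\cE_{2p}$ to this identity gives (\ref{model}).

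In both cases the quantum statistics are an average of local statistics, weighted by
\begin{equation}
w(v_1,\dots,v_n)=\bra\psi\bigotimes_jA(v_j)\ket\psi .
\end{equation}
It follows that $\cR\le\E|w|$. For $b\le1$ we have $w\ge0$ and $\E|w|=1$, so there is no violation. The upper bounds in (a) and (b) amount to the estimate
\begin{equation}
\E|w|\le r(b)^n\qquad(1\le b\le\sqrt3).\label{key}
\end{equation}

To prove it on the sphere, write $r=r(b)$ and $\kappa=\sqrt{(3-b^2)/2}$. Then $r^2+\kappa^2=2$ and $r^2-\kappa^2=b^2-1\ge0$, so $\alpha(u)=r\one+\kappa\,u\cdot\bm\sigma$ is positive semidefinite for unit $u$. Given $u$, draw $v$ uniformly from the circle $u\cdot v=\pm1/b$, choosing the sign with probability $(r\pm\kappa)^2/4$. Let $(T_bQ)(u)$ denote the resulting average of a function $Q(v)$.

In coordinates where $u$ is the third axis,
\[
A(v)=\one\pm Z+\sqrt{b^2-1}\,(X\cos\phi+Y\sin\phi).
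\]
Averaging over $\phi$ and the sign gives
\begin{align}
T_b(A\otimes A)&=(r+\kappa)^2\ket{00}\bra{00}+(r-\kappa)^2\ket{11}\bra{11}\nonumber\\
&\quad+(b^2-1)\big(\ket{01}\bra{10}+\ket{10}\bra{01}\big)\nonumber\\
&=[\alpha(u)\otimes\alpha(u)]\,\mathrm{SWAP}.
\end{align}
Now $w^2$ is an expectation value in $\ket\psi\otimes\ket\psi$, and the product of the $n$ swaps fixes this vector. Therefore
\begin{equation}
\sqrt{(T_b^{\otimes n}w^2)(u_1,\dots,u_n)}=\bra\psi\bigotimes_j\alpha(u_j)\ket\psi .\label{square}
\end{equation}
If the $u_j$ are independent and uniform on the sphere, so are the $v_j$. By the Cauchy-Schwarz inequality at fixed $u_1,\dots,u_n$, the mean of $|w|$ is at most the mean of (\ref{square}). The latter is $r^n$, because $\E_u\alpha(u)=r\one$.

The eight points of the Pauli model need a further argument, since the circles do not stay within this set. In Appendix B we show that applying $T_b$ still cannot decrease the mean of the square root. The mean of (\ref{square}) over the eight points is again $r^n$, so (\ref{key}) holds in that case too.

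For $b=2p>\sqrt3$ we use a second-moment estimate of the kind found in \cite{Zu02}. Summing over Pauli strings $\pi$,
\begin{equation}
\E w^2=\sum_\pi(b^2/3)^{|\pi|}\bra\psi\pi\ket\psi^2\le(2b^2/3)^n,
\end{equation}
because $\sum_\pi\bra\psi\pi\ket\psi^2=2^n$. This proves the upper bound in (c).

The lower bounds come from one construction. For $0<t\le1/2$ let $\Delta_t=\operatorname{diag}(\sqrt{1-t},\sqrt{1-t},\sqrt t)$. In Appendix C we show that for every frame, spin measurements along the vectors $\Delta_tf_x$ reach
\begin{equation}
\cR\ge\frac1{L_n}\Big[t+p^2\Big(\sum_x|\Delta_tf_x|\Big)^2\Big]^{n/2}\label{lower}
\end{equation}
for some state and some Bell expression. The Pauli frame with $t=1/2$ gives (a). For the grid frame, $\sum_x|\Delta_tf_x|\to2\int|\Delta_tu|\,du=N(t)$ as $m\to\infty$. This gives the lower bound in (c), and also that in (b) because $N(1/2)=\sqrt2$.

Differentiating under the integral yields $N'(1/2)=-\sqrt2/3$. The derivative of $t+p^2N(t)^2$ at $t=1/2$ is thus $1-4p^2/3$. It is negative for $p>\sqrt3/2$, so $\gamma(p)>r(2p)$ there, and the range in (b) cannot be extended upward. Finally,
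\[
N(1/4)=\frac12+\frac{3}{2\sqrt2}\arctan\sqrt2>1.513
\]
gives $\gamma(1)>1.593$. This completes the proof of Theorem~\ref{all}.

Part (a) shows that the exponent in Theorem~\ref{graph}(a) cannot be improved by any state or inequality. In particular $\cD(G)\ge2^{-n/2}$ for every graph. Among Pauli tests, the MK base $\sqrt2p$ is optimal at $p=1$ and suboptimal as soon as there is noise.

Part (b) bounds the number of parties, which was also left open in \cite{Pl25}. At $p=1/2+\epsilon$ one has $r(2p)^2=1+2\epsilon+2\epsilon^2$. A violation by a factor of two is therefore possible with $O(\epsilon^{-1}\log\epsilon^{-1})$ qubits, and it requires $\Omega(\epsilon^{-1})$ qubits.

\textit{Conclusion and outlook ---}
We have determined the optimal exponent of multiqubit Bell violations under local depolarizing noise, for Pauli measurements at all visibilities and for arbitrary measurements at $p\le\sqrt3/2$. Typical graph states attain the first optimum and remain nonlocal up to the largest possible noise level. The exact exponent for arbitrary measurements at $p>\sqrt3/2$ is still open. Our lower bounds are asymptotic, and their subexponential factors are significant at the sizes of \cite{La14}. As with noisy GHZ states, the individual many-body correlators are exponentially small, so a large relative violation does not imply a short experiment. It would be useful to find small explicit graphs that come close to the optimum.

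\section*{Appendix A: Local bounds for random graph states}

We use a standard net estimate here and in Appendix C. The unit sphere of $\mathbb R^d$ has a $1/(2n)$-net with at most $(1+4n)^d\le(5n)^d$ points. A real-multilinear function of $n$ vectors in the unit ball has maximal modulus at most twice its maximum on the net. Indeed, moving the arguments of a maximizer to the net one at a time changes the value by at most half the maximum.

Moments of random stabilizer states are controlled by self-dual codes \cite{Gr21}, and overlaps of random graph states with product states were studied in \cite{Gh24}. Equation (\ref{Fball}) is a bound on such overlaps, and we claim no novelty for it. For (\ref{Fcube}) the local operators are not positive. The next lemma covers both cases.

For $f:\mathbb F_2^2\to[0,\infty)$ define
\[
\nu(f)=\max\big\{\|f\|_2,\ f(00)+f(11),\ f(01)+f(10)\big\},
\]
where $\|f\|_2^2=\sum_\omega f(\omega)^2$.

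\begin{lemma}\label{code}
Let $C\subseteq(\mathbb F_2^2)^\ell$ be a linear code that is self-orthogonal for the standard dot product. Then
\[
\sum_{\omega\in C}\prod_{i=1}^\ell f(\omega_i)\le\nu(f)^\ell .
\]
\end{lemma}

\begin{proof}
By continuity assume $f>0$. Let $U_i\subseteq\mathbb F_2^2$ be the subspace of values $\omega_i$ taken by codewords that vanish before position $i$. Define $U_i'$ likewise with codewords that vanish after position $i$. Two such words overlap only at $i$, so $U_i'\subseteq U_i^\perp$.

For $g\ge0$ let $[g]_U$ be the largest sum of $g$ over a coset of $U$. Once the first $i-1$ entries of a codeword are fixed, its $i$th entry ranges over a coset of $U_i$. Summing over one entry at a time, and then doing the same in the opposite order, gives
\begin{align*}
\sum_{\omega\in C}\prod_ig_i(\omega_i)&\le\prod_i[g_i]_{U_i},\\
\sum_{\omega\in C}\prod_ih_i(\omega_i)&\le\prod_i[h_i]_{U_i^\perp}
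\end{align*}
for all nonnegative $g_i,h_i$. By the Cauchy-Schwarz inequality it suffices to find, for each subspace $U$, a factorization $f^2=gh$ with $[g]_U[h]_{U^\perp}\le\nu(f)^2$.

If $U=\{00,11\}$, then $U^\perp=U$ and $g=h=f$ works. For every other subspace $U\oplus U^\perp=\mathbb F_2^2$. We then take $h(\omega)=\sum_{u\in U}f(\omega+u)^2$ and $g=f^2/h$, which gives $[g]_U=1$ and $[h]_{U^\perp}=\|f\|_2^2$.
\end{proof}

Apply $Z^{c_j}$ to each qubit of $\ket G$, with independent uniform bits $c_j$, and let $F$ be the function $F_G$ of the resulting state. This only flips signs of components of the $z_j$, so the maxima in (\ref{Fcube}) and (\ref{Fball}) are unchanged. With $a_j=(\one+z_j\cdot\bm\sigma)/2$,
\[
F=\sum_{x,y\in\mathbb F_2^n}(-1)^{q(x)+q(y)}\prod_j\bra{x_j}a_j\ket{y_j},
\]
where $q(x)=\sum_{j<l}G_{jl}x_jx_l+\sum_jc_jx_j$ and $(G_{jl})$ is the adjacency matrix.

Expand $F^\ell$ for even $\ell$, and collect the $\ell$ pairs $(x_j,y_j)$ of qubit $j$ into a word $\omega^{(j)}\in(\mathbb F_2^2)^\ell$. Averaging over $G$ and $c$ removes a term unless $\omega^{(j)}\cdot\omega^{(l)}=0$ for all $j,l$, including $j=l$. The words of a surviving term thus span a self-orthogonal code.

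Every such code lies in a self-dual code of length $2\ell$. The number of self-dual codes is $\prod_{i=1}^{\ell-1}(2^i+1)$ \cite{MS77}, which is at most $2^{\ell^2/2}$. Apply Lemma~\ref{code} at each qubit, with $f_j(xy)=|\bra xa_j\ket y|$. If $\nu(f_j)\le\nu$ for all $j$, we obtain
\[
\E F^\ell\le2^{\ell^2/2}\nu^{n\ell}.
\]
Since $F$ is real, Markov's inequality gives $|F|\le2^\ell\nu^n$ except with probability $2^{-\ell^2/2}$. For $K$ choices of $(z_1,\dots,z_n)$, take the smallest even $\ell$ with $\ell^2/2\ge n+\log_2K$. With probability at least $1-2^{-n}$, all $K$ choices then satisfy
\begin{equation}
|F|\le2^{2+\sqrt{2(n+\log_2K)}}\,\nu^n .\label{union}
\end{equation}

For $z_j\in\{\pm p\}^3$ the three quantities in $\nu(f_j)$ are $\sqrt{(1+3p^2)/2}$, $1$ and $\sqrt2p$. The first is the largest when $1/\sqrt3\le p\le1$. Taking $K=8^n$ proves (\ref{Fcube}).

The maximum in (\ref{Fball}) is attained at unit vectors $z_j$, because $F$ is affine in each argument. Then $a_j=\ket{\chi_j}\bra{\chi_j}$ for a unit vector $\chi_j\in\mathbb C^2\cong\mathbb R^4$, and $\nu(f_j)=1$. Moreover $F$ is the squared modulus of a real-multilinear function of the $\chi_j$. The net estimate and (\ref{union}) with $K\le(5n)^{4n}$ prove (\ref{Fball}).

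\section*{Appendix B: The upper bound for Pauli measurements}

Let $\E_8$ denote the mean over the vertices $(\pm1,\pm1,\pm1)/\sqrt3$ of the inscribed cube.

\begin{lemma}\label{cube}
Let $Q$ be a real polynomial of degree at most two that is nonnegative on the unit sphere. Then $\E_8\sqrt Q\le\E_8\sqrt{T_bQ}$ for $1\le b\le\sqrt3$.
\end{lemma}

The function $w^2$ is of this type in each $v_j$. Applying $T_b$ in any one variable preserves this property, by (\ref{mult}) below. Using the lemma at one site after another therefore bounds $\E|w|$ by the mean of (\ref{square}), as required.

\begin{proof}
By continuity assume $Q>0$ on the sphere. There we write $Q=Q_0+Q_1+Q_2$, with a constant, a linear form and a traceless quadratic form. Under $T_b$, the variable $u\cdot v$ has mean $r\kappa/b$ and square $1/b^2$. Rotational symmetry about $u$ then gives
\begin{equation}
H:=T_bQ=Q_0+\frac{r\kappa}{b}\,Q_1+\frac{\kappa^2}{b^2}\,Q_2 .\label{mult}
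\end{equation}
Call the three terms $H_0,H_1,H_2$. As an average of $Q$, the function $H$ is positive on the sphere, and $H=Q$ at $b=1$. For $\beta=b^2\in(1,3)$, differentiation gives
\[
\frac{d}{d\beta}\,\E_8\sqrt H=-\frac{3}{2\beta(3-\beta)}\,\E_8\frac{\theta H_1+H_2}{\sqrt H},
\]
where $\theta=\frac13+\frac{(\beta-1)^2}{6(1+\beta)}\ge\frac13$. The derivative is nonnegative provided that
\begin{equation}
\E_8\frac{H_1}{\sqrt H}\le0,\qquad\E_8\frac{H_1+3H_2}{\sqrt H}\le0 .\label{two}
\end{equation}
The first inequality follows by pairing $v$ with $-v$, since $2H_1(v)=H(v)-H(-v)$.

For the second, let $v^i$ and $v^{ij}$ denote the vertex $v$ with the indicated coordinates negated. On the vertices, $H_2$ is a combination of products of two distinct coordinates. Checking each degree separately gives
\[
-4(H_1+3H_2)(v)=4\sum_iH(v^i)-\sum_{i<j}H(v^{ij})-9H(v).
\]
Divide by $\sqrt{H(v)}$ and sum over $v$. Each vertex lies in three faces, each edge in two, and each face diagonal in one. The right side thus becomes the sum over the six faces of
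\[
J=\sum_{k\in\mathbb Z_4}\frac{2e_{k-1}^2+2e_{k+1}^2-e_{k+2}^2-3e_k^2}{e_k},
\]
where $e_0,\dots,e_3$ are the values of $\sqrt H$ around the face. It remains to show $J\ge0$.

On the circle through the four vertices of a face, $H$ is a positive trigonometric polynomial of degree at most two. By the Fej\'er-Riesz theorem it equals $|g(e^{i\phi})|^2$ for a polynomial $g$ of degree at most two. We may take $e_k=|g(i^k)|$. Since $\sum_ki^kg(i^k)=0$, each $e_k$ is at most the sum of the other three.

Put $P=e_0+e_2$, $M=|e_0-e_2|$, $P'=e_1+e_3$ and $M'=|e_1-e_3|$, labeling the vertices so that $\delta=P^2-P'^2\ge0$. We have just shown $M\le P'$. Combining opposite vertices,
\[
\frac J4=\frac{P(M'^2-\delta)}{P^2-M^2}+\frac{P'(M^2+\delta)}{P'^2-M'^2}
\ge\frac{M^2+\delta}{P'}-\frac{P\delta}{P^2-M^2}.
\]
The last expression is nonnegative because
\[
(M^2+\delta)(P^2-M^2)=\delta P^2+M^2(P'^2-M^2)\ge\delta PP'.
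\]
This proves (\ref{two}). Hence $\E_8\sqrt H$ is nondecreasing in $b$, and the endpoints follow by continuity.
\end{proof}

\section*{Appendix C: The lower bound for general states}

We prove (\ref{lower}). The use of random coefficients and a net follows the constructions of large tripartite violations in \cite{PG08}. The local weights controlled by $t$ are what carry the bound beyond $r(2p)$.

Choose $\xi\in(0,\pi/4]$ with $t=2\cos^2\xi\sin^2\xi$. Let $\Lambda=\operatorname{diag}(\cos\xi,\sin\xi)$ and $\Lambda'=\operatorname{diag}(\sin\xi,\cos\xi)$. Define $V_k=\Lambda'\sigma_k\Lambda$ for $k=0,\dots,3$, with $\sigma_0=\one$. Multiplying out the matrices gives
\begin{equation}
\operatorname{Re}\Tr[V_k^\dagger V_l]=d_k^2\,\delta_{kl},\label{orth}
\end{equation}
where $d_0=d_3=\sqrt t$ and $d_1=d_2=\sqrt{1-t}$. Thus for $y\in\mathbb R^4$ the matrix $W(y)=\sum_ky_kV_k^\dagger/d_k$ has Hilbert-Schmidt norm $|y|$.

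Label the frame vectors by $x\ge1$, and let $x=0$ mean that the party's outcome is replaced by $1$. For an angle $\vartheta$ set
\[
W_0=W(\cos\vartheta,0),\qquad W_x=W(0,f_x\sin\vartheta).
\]
Including the noise, the corresponding observables are $O_0=\one$ and $O_x=p\,(\Delta_tf_x)\cdot\bm\sigma/|\Delta_tf_x|$.

Let $g,h\in\{\pm1\}^{2^n}$ be independent uniformly random sign vectors. Define
\[
\hat C=\sum_{x_1,\dots,x_n}\Big(g^T\bigotimes_jW_{x_j}\,h\Big)\bigotimes_jO_{x_j}.
\]
The real and imaginary parts of the coefficients define two Bell expressions. Their Hermitian operators satisfy $\hat C=\hat\cB+i\hat\cB'$.

\emph{Quantum value.} The vectors $\Lambda^{\otimes n}g$ and $\Lambda'^{\otimes n}h$ have unit norm. Take the matrix element of $\hat C$ between them and use $\E[(g^TWh)(h^TVg)]=\Tr[WV]$. This gives
\[
\E\|\hat C\|\ge\Big|\sum_{x\ge0}\Tr[W_x\Lambda'O_x\Lambda]\Big|^n .
\]
By (\ref{orth}), the real part of the sum is
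\[
\sqrt t\cos\vartheta+p\sin\vartheta\sum_x|\Delta_tf_x| .
\]
We choose $\vartheta$ so that it equals $\Gamma=[t+p^2(\sum_x|\Delta_tf_x|)^2]^{1/2}$. Then $\E\|\hat C\|\ge\Gamma^n$.

\emph{Local bound.} For deterministic outcomes $\lambda_x^{(j)}$, the two Bell expressions are the real and imaginary parts of
\[
\Phi(y_1,\dots,y_n)=g^T\bigotimes_jW(y_j)\,h
\]
at $y_j=(\cos\vartheta,\ \sin\vartheta\sum_x\lambda^{(j)}_xf_x)$. By (\ref{frame}) we have $|y_j|\le1$. Both local bounds are therefore at most $\Phi_*=\max_{|y_j|\le1}|\Phi|$.

For fixed unit vectors $y_j$, $\Phi$ is a polynomial of degree two in independent signs, and $\E|\Phi|^2=1$. Bonami's inequality \cite{OD14} states that a real polynomial of this kind satisfies $\|\cdot\|_q\le(q-1)\|\cdot\|_2$ for $q\ge2$. It extends to $\Phi$ because $\|\Phi\|_q^2\le\|\operatorname{Re}\Phi\|_q^2+\|\operatorname{Im}\Phi\|_q^2$. The net estimate, with $K=(5n)^{4n}$ and $q=\ln K$, now gives
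\[
\E\Phi_*\le2K^{1/q}(q-1)\le8e\,n\ln(5n).
\]

Let $\cR_*$ be the supremum of the relative violation for these measurements. For every $g,h$ we have $\|\hat C\|\le\|\hat\cB\|+\|\hat\cB'\|\le2\cR_*\Phi_*$. This also holds when a local bound vanishes, since all coefficients of that expression are then zero. Taking expectations gives $\cR_*\ge\Gamma^n/[16e\,n\ln(5n)]$. As $16e<44$, this proves (\ref{lower}).

\end{document}
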